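\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Proof}{\noindent{\it Proof --- }}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\bf Large-$x$ analysis of a $c$-shifted sine kernel\\[2mm] by Hilbert space methods}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

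\begin{abstract}
We give a short proof of the theorem of Its and Kozlowski on the large-$x$ limit of the ratio between the Fredholm determinant of a $c$-shifted integrable integral operator and that of the generalised sine kernel. The non-linear steepest descent method is replaced by a uniform resolvent bound, which follows from the positivity of the sine kernel and from weak compactness. The proof needs only finite smoothness of the data. It also shows that the limit never vanishes.
\end{abstract}

\section{Introduction}

An integral operator is called integrable when its kernel is obtained by dividing by $\la-\mu$ a finite sum $\sum_j e_j(\la)f_j(\mu)$ which vanishes on the diagonal. Its, Izergin, Korepin and Slavnov \cite{IIKS} showed that the resolvent of such an operator is governed by a matrix Riemann--Hilbert problem. This makes its Fredholm determinant accessible to the steepest descent method of Deift and Zhou \cite{DZ}. In interacting quantum integrable models the finite sum becomes an integral, and the Riemann--Hilbert problem becomes operator valued. A formal asymptotic analysis of one such problem was made by Its and Slavnov \cite{IS}. The $c$-shifted sine kernel is a basic example of this wider class.

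Its and Kozlowski obtained the large-$x$ behaviour of its determinant in two ways. In \cite{IK1}, under a smallness condition, they factor out the generalised sine kernel and express the remaining determinant through the associated $2\times2$ Riemann--Hilbert problem. The asymptotic solution of that problem is taken from the steepest descent analysis of Kitanine, Kozlowski, Maillet, Slavnov and Terras \cite{KKMST}. In \cite{IK2} they remove the smallness condition, by carrying out the steepest descent for the operator valued problem and integrating over a deformation parameter. Both routes rest on local parametrices built from confluent hypergeometric functions. A third route, through multidimensional Natte series, is mentioned in \cite{IK1} and described there as much more complicated.

The present paper proves the main theorem of \cite{IK2} with no matrix or operator valued Riemann--Hilbert problem and no special functions. It uses no asymptotic result on the generalised sine kernel, and its only inputs are the textbook facts listed in the Appendix. There are two main points.
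\begin{itemize}
\item The shifted terms are trace class operators which depend on $x$ only through a unitary conjugation. One therefore does not need the asymptotics of the resolvent of the generalised sine kernel, but only a uniform bound on its norm.
\item This bound comes from two quadratic estimates. They treat the whole interval at once, so that no local analysis at the endpoints is needed.
\end{itemize}

Let $J=[a,b]$ and $c>0$. We consider the operators $V$ and $V_0$ on $L^2(J)$ with kernels
\begin{align}
V(\la,\mu)&=\frac{\ii c\,F(\la)}{2\ii\pi(\la-\mu)}
\bigg\{\frac{\ee^{\frac{\ii x}{2}[p(\la)-p(\mu)]}}{\la-\mu+\ii c}
+\frac{\ee^{\frac{\ii x}{2}[p(\mu)-p(\la)]}}{\la-\mu-\ii c}\bigg\},\\
V_0(\la,\mu)&=\frac{F(\la)}{\pi(\la-\mu)}\,\sin\Big(\frac x2\,[p(\la)-p(\mu)]\Big),
\end{align}
under the following hypotheses:
\begin{itemize}
\item $p\in C^2(J)$ is real valued and $p'>0$ on $J$;
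\item $F\in C^1(J)$ is complex valued and $1+F(\la)\notin(-\infty,0]$ for all $\la\in J$.
\end{itemize}
These are implied by the hypotheses of \cite{IK2}, where $p$ and $F$ are moreover holomorphic near $J$.

\begin{theorem}\label{main}
Let $\Gamma$ be a smooth simple counterclockwise loop around $J$ lying in the strip $|\Im z|<c/2$. Let $\cU_\pm$ be the integral operators on $\Gamma$, with integration element $\dd z'$, whose kernels are
\begin{equation}\label{U}
U_\pm(z,z')=\frac{\alpha^{\mp1}(z)\,\alpha^{\pm1}(z'\mp\ii c)}{2\ii\pi\,(z-z'\pm\ii c)},
\qquad\text{where}\qquad
\alpha(z)=\exp\bigg\{\int_a^b\frac{\ln[1+F(\mu)]}{z-\mu}\,\frac{\dd\mu}{2\ii\pi}\bigg\}
\end{equation}
and the logarithm is the principal one. Then $\det_\Gamma[I+\cU_\pm]\neq0$, the determinant $\det[I+V_0]$ is non-zero for $x$ large enough and, as $x\to+\infty$,
\begin{equation}\label{result}
\frac{\det[I+V]}{\det[I+V_0]}=\det\nolimits_\Gamma[I+\cU_+]\cdot\det\nolimits_\Gamma[I+\cU_-]\cdot\big(1+\mathrm{o}(1)\big).
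\end{equation}
\end{theorem}

Three comments on the statement are in order. First, in the arXiv version of \cite[Theorem 1.1]{IK2}, $\alpha$ and $\alpha^{-1}$ are interchanged in $U_+$. This is a misprint, as we check in Section \ref{sec-loop}. The kernels \eqref{U} are those of \cite{IK1}, and also those of \cite[Propositions 3.1 and 5.1]{IK2}, from which that theorem is deduced. Second, the multiplicative form of \eqref{result} requires the two limiting determinants to be non-zero. This is asserted without argument in \cite{IK2}, and we prove it here. Third, like the theorem of \cite{IK2}, ours gives no rate. The Riemann--Hilbert analyses do provide power-like remainders, which we do not recover.

Several ingredients are borrowed. The splitting of $V$ and the passage from $J$ to $\Gamma$ come from \cite{IK1}. The general scheme belongs to the theory of finite sections of Toeplitz and Wiener--Hopf operators, where one limit operator is attached to each edge of the truncation \cite{GF,W,Sil,BS}. For linear $p$, our resolvent bound is an instance of the stability results of that theory. The closest model for the way we use the bound is the theorem of B\"ottcher, Fukshansky, Garcia and Maharaj on Toeplitz determinants perturbed in the corners \cite[Section 3]{BFGM}. Lemma \ref{explicit} is Carleman's classical method for singular integral equations \cite{M}. The analytic multiplier of Section \ref{sec-nonzero} is the device behind the Widom--Devinatz invertibility criterion, see \cite[Chapter 2]{BS}.

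Section \ref{sec-limit} introduces two limiting operators and solves the integral equations attached to them. Section \ref{sec-stab} contains the resolvent bound, and Section \ref{sec-det} the proof of Theorem \ref{main}. The labels (A1)--(A6) refer to the Appendix.

\section{The limiting operators}\label{sec-limit}

\subsection{Notation}

\begin{itemize}
\item We set $G=1+F$ and $E(\la)=\ee^{\ii xp(\la)/2}$. Functions are identified with multiplication operators, so that $E$ is unitary.
\item We write $\langle f,g\rangle=\int f\,\overline g$, and $\|\cdot\|_1$ is the trace norm. A formula with double signs is read with all upper or all lower signs.
\item The Cauchy transform of $f\in L^2(J)$ and its boundary values on $J$ are
\[
\cC[f](z)=\int_a^b\frac{f(\mu)}{\mu-z}\,\frac{\dd\mu}{2\ii\pi},\qquad
(P_\pm f)(\la)=\pm\,\cC[f](\la\pm\ii0).
\]
By (A1), the $P_\pm$ are self-adjoint contractions, $P_++P_-=I$, and $\int_J g\,P_\pm f=\int_J f\,P_\mp g$.
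\item The operators $S$ and $W_\pm$ on $L^2(J)$ have the kernels
\[
S(\la,\mu)=\frac{\sin\big(\frac x2[p(\la)-p(\mu)]\big)}{\pi(\la-\mu)},\qquad
W_\pm(\la,\mu)=\frac{\mp1}{2\ii\pi(\la-\mu\pm\ii c)}.
\]
They are trace class by (A6). The operator $S$ is self-adjoint, and $W_\pm$ does not depend on $x$.
\end{itemize}
The partial fraction expansion $\frac{\ii c}{s(s\pm\ii c)}=\pm\big(\frac1s-\frac1{s\pm\ii c}\big)$ gives
\begin{equation}\label{split}
V_0=FS,\qquad V=V_0+E\,FW_+\,E^{-1}+E^{-1}\,FW_-\,E .
\end{equation}

\subsection{Two strong limits}

Comparing kernels by means of (A1), one finds $S=E^{-1}P_+E-EP_+E^{-1}$. In particular $\|S\|\le2$. Since $P_++P_-=I$, it follows that
\begin{equation}\label{conj}
E^{\mp1}SE^{\pm1}=P_\mp-E^{\mp2}P_\mp E^{\pm2}.
\end{equation}

\begin{lemma}\label{osc}
As $x\to+\infty$, $E^{\pm2}\to0$ weakly and $P_\mp E^{\pm2}\to0$ strongly.
\end{lemma}

\Proof Let $f\in C^1(J)$ vanish at $a$ and $b$. For $x\ge1$ and $\xi\ge0$, an integration by parts gives
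\[
\bigg|\int_a^b f(\la)\,\ee^{\pm\ii(xp(\la)+\xi\la)}\,\dd\la\bigg|
\le\int_a^b\bigg|\Big(\frac{f}{xp'+\xi}\Big)'(\la)\bigg|\,\dd\la\le\frac{C_f}{x+\xi}.
\]
Such $f$ are dense in $L^1(J)$, so the case $\xi=0$ proves the first claim. By (A1) and Plancherel's theorem, $\|P_\mp E^{\pm2}f\|^2\le C_f^2\int_0^\infty(x+\xi)^{-2}\dd\xi=C_f^2/x$. The second claim follows by density in $L^2(J)$.\qed

Thus $E^{\mp1}(I+V_0)E^{\pm1}$ converges strongly to the $x$-independent operator
\begin{equation}
A_\pm=I+FP_\mp .
\end{equation}

\subsection{An auxiliary scalar equation}

Let $\beta_\pm=\alpha^{\mp1}=\exp\{\pm\cC[\ln G]\}$. This function is holomorphic and non-zero on $\Cx\setminus J$, and tends to $1$ at infinity. By (A1) and (A3), it extends continuously to either side of $(a,b)$, and
\begin{equation}\label{beta}
\beta_\pm(\la\pm\ii0)=G(\la)\,\beta_\pm(\la\mp\ii0),\qquad
\beta_\pm(z)=\mathrm{O}\big(|z-\varsigma|^{-\kappa}\big)\quad\text{as } z\to\varsigma\in\{a,b\},
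\end{equation}
where $\kappa=\max_J|\arg G|/2\pi<1/2$. Hence its boundary values belong to $L^2(J)$, and loop integrals involving $\beta_\pm$ can be collapsed onto $J$. We set
\begin{equation}\label{B}
w_\pm(\la)=\beta_\pm(\la-\ii0)-\beta_\pm(\la+\ii0),\qquad
k_\pm(z,z')=\frac{1}{2\ii\pi\,\beta_\pm(z'\mp\ii c)\,(z-z'\pm\ii c)} .
\end{equation}
The function $k_\pm$ is holomorphic for $|\Im z|,|\Im z'|<c/2$. By (A6), the kernel $w_\pm(\la)k_\pm(\la,\mu)$ defines a trace class operator $B_\pm$ on $L^2(J)$. It does not depend on $x$.

\begin{lemma}\label{explicit}
The operators $A_\pm$ are injective, and $A_\pm B_\pm=FW_\pm$.
\end{lemma}

\Proof Fix a sign and $y\in\Cx\setminus J$, and define
\[
g_y(\la)=\frac1{\la-y},\qquad
h_y(\la)=\frac{\beta_\pm(\la\mp\ii0)}{\beta_\pm(y)\,(\la-y)},\qquad
\Phi(z)=\frac{\beta_\pm(z)/\beta_\pm(y)-1}{z-y}.
\]
The function $\Phi$ is holomorphic on $\Cx\setminus J$ and vanishes at infinity. By \eqref{beta}, it has integrable singularities at $a$ and $b$, and $\Phi(\la+\ii0)-\Phi(\la-\ii0)=\pm F(\la)h_y(\la)$. Cauchy's formula gives $\Phi=\pm\cC[Fh_y]$. Therefore $P_\mp Fh_y=-\Phi(\,\cdot\mp\ii0)=g_y-h_y$, that is,
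\begin{equation}\label{solution}
(I+P_\mp F)\,h_y=g_y .
\end{equation}
Multiplying by $F$ gives $A_\pm(Fh_y)=Fg_y$. For $y=\mu\mp\ii c$ one has $B_\pm(\,\cdot\,,\mu)=\mp Fh_y/2\ii\pi$ and $W_\pm(\,\cdot\,,\mu)=\mp g_y/2\ii\pi$. This proves $A_\pm B_\pm=FW_\pm$.

Next, suppose that $A_\mp f=0$. Transposing \eqref{solution}, we get $\int_J g_yf=\int_J h_y\,(I+FP_\pm)f=0$ for all $y\notin J$. Thus $\cC[f]=0$, and $f=P_+f+P_-f=0$.\qed

\section{A uniform bound on the resolvent}\label{sec-stab}

\begin{prop}\label{stab}
There exist $x_0$ and $C$ such that, for $x\ge x_0$, the operator $I+V_0$ is invertible and $\|(I+V_0)^{-1}\|\le C$.
\end{prop}

\Proof Suppose not. Since $V_0$ is compact, there are then $x_n\to+\infty$ and unit vectors $f_n$ such that
\begin{equation}\label{approx}
f_n+Fu_n\to0\quad\text{in } L^2(J),\qquad\text{where}\quad u_n=Sf_n .
\end{equation}
Here and below, $S$ and $E$ are evaluated at $x=x_n$. The sequence $u_n$ is bounded. We shall show that $u_n\to0$, which forces $f_n\to0$, a contradiction.

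\subsubsection*{$\bullet$ The weak limits}

After passing to a subsequence, $E^{\mp1}f_n$ converges weakly to some $f^\pm$. For any $g\in L^2(J)$, \eqref{conj} and Lemma \ref{osc} give
\[
\big\langle E^{\mp1}(I+FS)f_n,\,g\big\rangle
=\big\langle E^{\mp1}f_n,\,(I+E^{\mp1}SE^{\pm1}\overline F)g\big\rangle
\longrightarrow\big\langle f^\pm,(I+P_\mp\overline F)g\big\rangle=\langle A_\pm f^\pm,g\rangle .
\]
The left hand side tends to $0$ by \eqref{approx}. Hence $f^\pm=0$, by Lemma \ref{explicit}.

Now let $m\in C^1(J\times J)$ be independent of $x$ and vanish on the diagonal. Write $S_m$ for the operator with kernel $m(\la,\mu)S(\la,\mu)$. Then $S_m=EKE^{-1}-E^{-1}KE$, where $K$ has the bounded, $x$-independent kernel $m(\la,\mu)/[2\ii\pi(\la-\mu)]$. Since $K$ is compact and $E^{\mp1}f_n\to0$ weakly,
\begin{equation}\label{null}
\|S_mf_n\|\to0 .
\end{equation}

\subsubsection*{$\bullet$ The real part}

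The function
\[
q(\la,\mu)=\sqrt{p'(\la)p'(\mu)}\;\frac{\la-\mu}{p(\la)-p(\mu)}
\]
is of class $C^1$ and equals $1$ on the diagonal. Let $T$ be the operator with kernel $q(\la,\mu)S(\la,\mu)$. The unitary map $g\mapsto\sqrt{p'}\,(g\circ p)$ identifies $T$ with the operator on $L^2(p(J))$ whose kernel is $\sin\big(\frac x2(s-s')\big)/[\pi(s-s')]$. The latter is a compression of the orthogonal projection onto the frequencies $|\xi|<x/2$. Hence $0\le T\le I$, and so $\|Tf_n\|^2\le\langle Tf_n,f_n\rangle$.

By \eqref{null} with $m=q-1$, we have $Tf_n-u_n\to0$. Using \eqref{approx}, we obtain
\[
\|u_n\|^2\le\Re\langle u_n,f_n\rangle+\mathrm{o}(1)=-\int_J\Re F\;|u_n|^2+\mathrm{o}(1),
\]
that is,
\begin{equation}\label{real}
\int_J\Re G\;|u_n|^2\le\mathrm{o}(1).
\end{equation}

\subsubsection*{$\bullet$ The imaginary part}

Let $\phi=\Im F=\Im G$ and $m(\la,\mu)=\phi(\la)-\phi(\mu)$, so that $S_m=\phi S-S\phi$. Since $S$ is self-adjoint, \eqref{null} gives $2\ii\,\Im\langle\phi u_n,f_n\rangle=\langle S_mf_n,f_n\rangle\to0$. By \eqref{approx}, $\langle\phi u_n,f_n\rangle=-\int_J\phi\,\overline F\,|u_n|^2+\mathrm{o}(1)$. Therefore
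\begin{equation}\label{imag}
\int_J(\Im G)^2\,|u_n|^2\to0 .
\end{equation}

Because $G$ avoids $(-\infty,0]$, the function $\Im G$ has no zero on the compact set where $\Re G\le0$. Hence there are $M,\delta>0$ such that $\Re G+M(\Im G)^2\ge\delta$ on $J$. Adding $M$ times \eqref{imag} to \eqref{real} yields $\delta\|u_n\|^2\le\mathrm{o}(1)$, as required.\qed

\section{The asymptotics of the determinant}\label{sec-det}

\subsection{From the interval to the loop}\label{sec-loop}

\begin{lemma}\label{loop}
One has $\det[I+B_\pm]=\det_\Gamma[I+\cU_\pm]$.
\end{lemma}

\Proof By \eqref{U} and \eqref{B}, $U_\pm(z,z')=\beta_\pm(z)k_\pm(z,z')$. If $\varphi$ is holomorphic in $|\Im z|<c/2$, collapsing the loop gives $\oint_\Gamma\beta_\pm\varphi\,\dd z=\int_Jw_\pm\varphi\,\dd\la$. Applying this to each variable in turn, we get
\[
\oint_{\Gamma^n}\det\big[k_\pm(z_j,z_l)\big]_{j,l=1}^n\prod_{j=1}^n\beta_\pm(z_j)\,\dd z_j
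=\int_{J^n}\det\big[k_\pm(\la_j,\la_l)\big]_{j,l=1}^n\prod_{j=1}^nw_\pm(\la_j)\,\dd\la_j .
\]
So the two Fredholm series of (A6) agree term by term.\qed

This also confirms the misprint mentioned in the Introduction. If $F$ is replaced by $\eta F$ with $\eta\to0$, the series above gives $\det_\Gamma[I+\cU_\pm]=1+\frac{\eta}{2\pi c}\int_JF+\mathrm{O}(\eta^2)$. Interchanging $\alpha$ and $\alpha^{-1}$ amounts to replacing $G$ by $1/G$, which reverses the sign of the first order term.

\subsection{The large-$x$ limit}

\begin{prop}\label{limit}
As $x\to+\infty$, $\ \det[I+V]\big/\det[I+V_0]\to\det[I+B_+]\cdot\det[I+B_-]$.
\end{prop}

\Proof Let $x\ge x_0$, so that $\det[I+V_0]\ne0$, and put $\widetilde B_\pm=E^{\pm1}B_\pm E^{\mp1}$. By \eqref{conj},
\[
A_\pm=E^{\mp1}(I+V_0)E^{\pm1}+FE^{\mp2}P_\mp E^{\pm2}.
\]
Inserting this into $FW_\pm=A_\pm B_\pm$ gives
\[
E^{\pm1}FW_\pm E^{\mp1}=(I+V_0)\widetilde B_\pm+R_\pm,\qquad
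R_\pm=FE^{\mp1}\big(P_\mp E^{\pm2}B_\pm\big)E^{\mp1}.
\]
Together with \eqref{split}, this yields the exact identity
\begin{equation}\label{factor}
(I+V_0)^{-1}(I+V)=(I+\widetilde B_+)(I+\widetilde B_-)-\widetilde B_+\widetilde B_-+(I+V_0)^{-1}(R_++R_-).
\end{equation}
By Lemma \ref{osc} and (A5), $\|R_\pm\|_1\to0$. Since $B_+$ is compact, Lemma \ref{osc} also shows that $B_+E^{-2}\to0$ strongly. Hence $\|\widetilde B_+\widetilde B_-\|_1=\|B_+E^{-2}B_-\|_1\to0$, again by (A5). In view of Proposition \ref{stab}, the last two terms of \eqref{factor} thus tend to $0$ in trace norm.

Finally, $\widetilde B_\pm$ is unitarily equivalent to $B_\pm$, so $\|\widetilde B_\pm\|_1$ and $\det[I+\widetilde B_\pm]=\det[I+B_\pm]$ do not depend on $x$. Taking determinants in \eqref{factor} and using (A4) proves the claim.\qed

\subsection{The limit does not vanish}\label{sec-nonzero}

\begin{prop}\label{nonzero}
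One has $\det[I+B_\pm]\neq0$.
\end{prop}

\Proof Since $A_\pm(I+B_\pm)=I+F(P_\mp+W_\pm)$, it is enough by (A4) to show that the latter operator is injective. Complex conjugation exchanges the two signs and replaces $F$ by $\overline F$, which satisfies the same hypotheses. We may therefore take the upper sign.

We have $W_+(\la,\mu)=\frac1{2\pi}\int_0^\infty\ee^{-c\xi}\,\ee^{\ii\xi(\la-\mu)}\dd\xi$. So $P_-+W_+$ is the compression to $L^2(J)$ of the Fourier multiplier $\sigma(\xi)=\min(1,\ee^{-c\xi})$. Suppose that $f+F(P_-+W_+)f=0$. Extend $f$ and $F$ by zero to $\R$, so that $G=1$ outside $J$, and define $u\in L^2(\R)$ by $\widehat u=\sigma\widehat f$. Then $f=-Fu$ on $\R$. The function $v=f-u$ therefore satisfies
\[
v=-Gu,\qquad\widehat v(\xi)=(\ee^{c\xi}-1)\,\mathbf 1_{\xi>0}\;\widehat u(\xi).
\]
Let $\Pi_t$ be the orthogonal projection of $L^2(\R)$ onto the frequencies $\xi>t$. The second relation reads
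\begin{equation}\label{layer}
v=\int_0^\infty c\,\ee^{ct}\,\Pi_tu\;\dd t ,
\end{equation}
where the improper integral converges in $L^2(\R)$ by dominated convergence on the Fourier side.

Extend $\arg G$ from $J$ to a real, compactly supported function $\theta\in C^1(\R)$ with $|\theta|<\pi$, and set
\[
\gamma(z)=\exp\bigg\{-\frac1{2\pi}\int_\R\frac{\theta(\mu)}{\mu-z}\,\dd\mu\bigg\},\qquad\Im z>0 .
\]
By (A1) and (A3), $\gamma$ is bounded and holomorphic, and its boundary value is $r\,\ee^{-\ii\theta/2}$ with $r>0$. Thus $\gamma G$ has argument $\theta/2$ on $J$ and $-\theta/2$ outside $J$. Consequently $\Re\gamma>0$ and $\Re(\gamma G)>0$ on $\R$.

By (A2), $\gamma\,\Pi_tu$ lies in the range of $\Pi_t$, so that $\langle\gamma\,\Pi_tu,u\rangle=\int_\R\gamma\,|\Pi_tu|^2$. Then \eqref{layer} gives
\[
-\int_\R\Re(\gamma G)\,|u|^2=\Re\langle\gamma v,u\rangle
=\int_0^\infty c\,\ee^{ct}\bigg(\int_\R\Re\gamma\;|\Pi_tu|^2\bigg)\dd t\;\ge\;0 .
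\]
Hence $u=0$ and $f=-Fu=0$.\qed

Theorem \ref{main} follows from Lemma \ref{loop} and Propositions \ref{stab}, \ref{limit} and \ref{nonzero}.

\appendix
\section{Some properties of Cauchy transforms and Fredholm determinants}

The facts on Hardy spaces can be found in \cite{K}, and those on determinants in \cite[Chapter 3]{Sim}. Our convention is $\widehat f(\xi)=\int_\R\ee^{-\ii\la\xi}f(\la)\,\dd\la$.

\begin{itemize}
\item[(A1)] For $f\in L^2(J)$ and almost every $\la\in J$,
\[
\pm\,\cC[f](\la\pm\ii0)=\frac{f(\la)}2\pm\mathrm{p.v.}\!\int_a^b\frac{f(\mu)}{\mu-\la}\,\frac{\dd\mu}{2\ii\pi}.
\]
The operator so defined is the compression to $L^2(J)$ of the orthogonal projection of $L^2(\R)$ onto the frequencies $\pm\xi>0$.

\item[(A2)] Multiplication by the boundary value of a bounded holomorphic function on $\Im z>0$ preserves the Hardy space $H^2$ of that half-plane. It therefore preserves $\ee^{\ii t\la}H^2$, which is the space of $f\in L^2(\R)$ such that $\widehat f$ is supported in $[t,+\infty)$.

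\item[(A3)] For $\ell\in C^1(J)$ and $\Im z\ne0$, an integration by parts gives
\[
2\ii\pi\,\cC[\ell](z)=\ell(b)\ln(b-z)-\ell(a)\ln(a-z)-\int_a^b\ell'(\mu)\ln(\mu-z)\,\dd\mu .
\]
The last integral extends continuously to each closed half-plane. In particular, $\cC[\ell]$ is bounded when $\ell(a)=\ell(b)=0$.

\item[(A4)] For trace class $X$ and $Y$, one has $\det[(I+X)(I+Y)]=\det[I+X]\det[I+Y]$, and $\det[I+X]=0$ if and only if $I+X$ is not injective. Moreover,
\[
\big|\det[I+X]-\det[I+Y]\big|\le\|X-Y\|_1\,\ee^{1+\|X\|_1+\|Y\|_1}.
\]

\item[(A5)] If the operators $X_x$ are uniformly bounded and tend to $0$ strongly, and $Y$ is trace class, then $\|X_xY\|_1\to0$. This is clear for $Y$ of finite rank, and extends by density.

\item[(A6)] If $w\in L^2(J)$ and $k\in C^1(J\times J)$, the operator $X$ with kernel $w(\la)k(\la,\mu)$ is trace class, and
\[
\det[I+X]=\sum_{n\ge0}\frac1{n!}\int_{J^n}\det\big[k(\la_j,\la_l)\big]_{j,l=1}^n\prod_{j=1}^nw(\la_j)\,\dd\la_j .
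\]
Indeed, the identity $k(\la,\mu)=k(\la,a)+\int_a^b\partial_tk(\la,t)\,\mathbf 1_{t<\mu}\,\dd t$ writes $X$ as a rank one operator plus a product of two Hilbert--Schmidt operators. It also gives $\|X\|_1\le C_k\|w\|_{L^2}$. For continuous $w$ the series is Fredholm's classical formula. Both sides are continuous in $w\in L^2(J)$, by (A4) and Hadamard's inequality, so the formula holds in general. After parametrisation, the same applies to smooth kernels on $\Gamma$.
\end{itemize}

\end{document}
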